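\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{Sparse hypergraphs beyond the probabilistic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_r(n,v,e)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which no $e$ edges span at most $v$ vertices. Shangguan and Tamo improved the probabilistic lower bound $\Omega(n^{\frac{er-v}{e-1}})$ by a factor $(\log n)^{\frac1{e-1}}$ when $\gcd(e-1,er-v)=1$, and asked when a power of $n$ can be gained. For several infinite families of parameters we gain the best possible power. We prove that
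$$f_r(n,r+4,4)=n^{r-1-o(1)},\qquad f_r(n,r+5,5)=n^{r-1-o(1)},\qquad f_r(n,5r-11,5)=n^{3-o(1)}$$
for every $r\ge4$. With a known upper bound, this settles both halves of the generalized Brown--Erd\H{o}s--S\'os conjecture in infinitely many cases with $e=4$ and $e=5$. We also show that $f_r(n,4r-7,4)=n^{5/2-o(1)}$ and $f_r(n,4r-4,4)=n^{3/2-o(1)}$. The last construction has girth at least five, and such hypergraphs with $n^{3/2-o(1)}$ edges were previously known only for $r\le6$. Finally, we remove the coprimality assumption from the theorem of Shangguan and Tamo, and give applications to coding theory.
\end{abstract}

\section{Introduction}

\noindent Brown, Erd\H{o}s and S\'os \cite{BES} asked how large a uniform hypergraph can be if all of its small subhypergraphs are sparse. For most parameters the best known constructions are random. In this paper we give algebraic and geometric constructions that attain the correct exponent in several infinite families of cases.

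We identify an $r$-uniform hypergraph, or {\it $r$-graph}, with its set of edges. It is {\it $\G_r(v,e)$-free} if no $e$ distinct edges have a union of size at most $v$, and $f_r(n,v,e)$ is the largest size of a $\G_r(v,e)$-free $r$-graph on $n$ vertices. The integers $r,e\ge3$ and $r<v<er$ are fixed, implied constants may depend on them, and $n\to\infty$. The basic estimates, from \cite{BES}, are
\begin{equation}\label{eq:BES}
\Omega(n^{\frac{er-v}{e-1}})=f_r(n,v,e)=O(n^{\lceil\frac{er-v}{e-1}\rceil}).
\end{equation}
They determine the exponent when $e-1\mid er-v$. The main conjecture about the remaining cases is the following.

\begin{conjecture}[see \cite{BES,EFR,AS}]\label{conj}
For all $r>k\ge2$ and $e\ge3$,
$$n^{k-o(1)}<f_r(n,e(r-k)+k+1,e)=o(n^k).$$
\end{conjecture}

The case $e=3$ was settled by Ruzsa and Szemer\'edi \cite{RS}, Erd\H{o}s, Frankl and R\"odl \cite{EFR}, and Alon and Shapira \cite{AS}. The upper bound holds whenever $r\ge k+1\ge e$, by Ge and Shangguan \cite{GS} (see also \cite{NRS}). For $e\ge4$, the lower bound has been proved only when $k=2$. The cases $e\in\{4,5,7,8\}$ are in \cite{GS}, and Kong, Shangguan and Wang \cite{KSW} recently added $e=6$, and also $e\in\{9,10,11\}$ for $r=3$. Thus, to our knowledge, there was no case with $e\ge4$ in which both bounds were known.

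For general parameters, Shangguan and Tamo \cite{ST} proved that if $\gcd(e-1,er-v)=1$, then
\begin{equation}\label{eq:ST}
f_r(n,v,e)=\Omega\big(n^{\frac{er-v}{e-1}}(\log n)^{\frac1{e-1}}\big).
\end{equation}
They asked whether the coprimality is needed, and for which parameters the exponent of $n$ can be increased. In Conjecture \ref{conj}, the bound \eqref{eq:ST} has exponent $k-\frac1{e-1}$, and we know of no earlier improvement for $k\ge3$ and $e\ge4$. Our first result attains the conjectured exponent.

\begin{theorem}\label{thm:conj}
Let $r>k\ge3$. Suppose that $e\in\{4,5\}$ and $r=k+1$, or that $e=5$ and $k=3$. Then
$$f_r(n,e(r-k)+k+1,e)\ge n^k\exp(-O(\sqrt{\log n})).$$
\end{theorem}

Together with the upper bound of \cite{GS}, this proves Conjecture \ref{conj} in full for $e\in\{4,5\}$ and $r=k+1\ge e$. That is,
$$n^{r-1-o(1)}<f_r(n,r+e,e)=o(n^{r-1})\qquad\text{for }e\in\{4,5\}\text{ and all }r\ge e.$$
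Our second result gives two families in which neither exponent in \eqref{eq:BES} is the right one.

\begin{theorem}\label{thm:half}
Let $r\ge3$ and $k\in\{1,2\}$. There is an $r$-graph on $n$ vertices with at least $n^{k+\frac12}\exp(-O(\sqrt{\log n}))$ edges that is $\G_r(ir-k(i-1)-1,i)$-free for $i=2,3,4$. Moreover,
$$f_r(n,4r-3k-1,4)=n^{k+\frac12-o(1)}.$$
\end{theorem}

Here \eqref{eq:ST} gives the exponent $k+\frac13$. For $k=1$ our hypergraph has girth at least five. Lazebnik and Verstra\"ete \cite{LV} constructed $3$-graphs of girth five with $\Theta(n^{3/2})$ edges, and the bound $n^{3/2-o(1)}$ for all $r$ was asserted without proof in \cite{TV}. Haymaker, Tait and Timmons \cite{HTT} found a gap in the intended argument. They proved the bound for $r\le6$, and obtained the exponent $10/7$ for larger $r$. Theorem \ref{thm:half} proves it for every $r$.

Our third result is the main theorem of \cite{ST} without the coprimality assumption.

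\begin{theorem}\label{thm:log}
If $e-1\nmid er-v$, then there is an $r$-graph on $n$ vertices with $\Omega(n^{\frac{er-v}{e-1}}(\log n)^{\frac1{e-1}})$ edges that is $\G_r(ir-\lceil\frac{(i-1)(er-v)}{e-1}\rceil,i)$-free for all $2\le i\le e$.
\end{theorem}

By \eqref{eq:BES}, the remaining hypothesis is necessary. For $i=e$ alone, this bound already follows from the generalized Ramsey colourings of Bennett, Delcourt, Li and Postle \cite{BDLP}, by taking a largest colour class. Theorem \ref{thm:log} adds the conditions for $i<e$.

We do not obtain a power improvement for all parameters with $e-1\nmid er-v$. Considering the links of $(r-2)$-sets gives $f_r(n,2t+r-2,t^2)=O(n^{r-2}\ex(n,K_{t,t}))$. So such an improvement would also beat the probabilistic exponent $2-\frac2{t+1}$ for $\ex(n,K_{t,t})$, which as far as we know is an open problem for large $t$. The first case of Conjecture \ref{conj} with $k\ge3$ that we leave open is the following.

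\begin{problem}
Is $f_5(n,12,4)=n^{3-o(1)}$?
\end{problem}

Section \ref{sec:proofs} contains the proofs of the three theorems. Section \ref{sec:ext} treats two further extremal problems, and includes a power improvement of \eqref{eq:ST} for $v=er-e$ and every odd $e$. Section \ref{sec:codes} gives the applications to coding theory.

\section{Proofs of the main results}\label{sec:proofs}

\noindent We need two known results. The first follows by placing Behrend's set in the interval $[0,N/2)$.

\begin{lemma}[see \cite{Beh}]\label{lem:beh}
For every $N\ge2$ there is a set $R_N\subseteq\Z_N$ of size at least $N\exp(-O(\sqrt{\log N}))$ in which $x+y=2z$ implies $x=y=z$.
\end{lemma}

A {\it Berge cycle} of length $\ell\ge2$ consists of distinct vertices $v_j$ and distinct edges $A_j$, $j\in\Z_\ell$, with $v_j,v_{j+1}\in A_j$. The next lemma is a special case of a theorem of Li and Postle.

\begin{lemma}[see \cite{LP}]\label{lem:LP}
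Fix $e\ge3$. Suppose that a hypergraph has edge sizes between $2$ and $e$, has no Berge cycle of length $2$ or $3$, and has each vertex in at most $\Delta_i$ edges of size $i$, where $\Delta_i\ge3$. Then its chromatic number is $O\big(\max_{2\le i\le e}(\Delta_i/\log\Delta_i)^{1/(i-1)}\big)$.
\end{lemma}

The {\it defect} of a set $\cF$ of edges is $D(\cF)=r|\cF|-|V(\cF)|$, where $V(\cF)$ is their union. Thus an $r$-graph is $\G_r(v,e)$-free exactly when any $e$ edges have defect less than $er-v$.

We write the edges of an $r$-partite $r$-graph as words of length $r$. A {\it pattern} $\Pi$ on $[m]=\{1,\dots,m\}$ is a list $\sim_1,\dots,\sim_r$ of equivalence relations on $[m]$. In the pattern of $m$ given edges, $a\sim_ib$ means that the $a$th and $b$th edges agree in coordinate $i$. Their defect is then
$$D(\Pi)=\sum_{i=1}^r\big(m-\text{number of classes of}\sim_i\big).$$
Put $w_{ab}=|\{i:a\sim_ib\}|$, and note that $D(\Pi)\le\sum_{a<b}w_{ab}$. Given linear forms $L_1,\dots,L_r$ on a vector space, let
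$$S(\Pi)=\{(u^1,\dots,u^m):\ u^1=0,\text{ and }L_i(u^a)=L_i(u^b)\text{ whenever }a\sim_ib\}.$$
The condition $u^1=0$ only removes translations, so we are free to relabel $[m]$. Call $\Pi$ {\it critical} if $w_{ab}\le2$ for all $a\ne b$ and one of the following holds:
\begin{itemize}
\item $m=3$ and $D(\Pi)\ge5$;
\item $m=4$, $D(\Pi)\ge7$, and the restriction of $\Pi$ to any three points has defect at most $4$.
\end{itemize}

\begin{lemma}\label{lem:dim}
Let $\F$ be a field, let $L_1,\dots,L_r$ be linear forms on $\F^3$ of which any three are independent, and let $\Pi$ be a critical pattern on $[m]$.
\begin{itemize}
\item[(i)] We have $\dim S(\Pi)\le m-2$.
\item[(ii)] If $L_0$ is a linear form such that any three of $L_0,\dots,L_r$ are independent, then the map $u\mapsto(L_0(u^a))_{a\in[m]}$ is injective on $S(\Pi)$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with two observations. First, identifying the points $1$ and $2$, and merging their classes in each relation, gives a pattern $\Pi'$ with $D(\Pi')=D(\Pi)-w_{12}$. Second,
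\begin{itemize}
\item[$(*)$] for every partition of $[m]$ into two nonempty sets, at least two of the relations $\sim_i$ have a class that meets both sets.
\end{itemize}
Indeed, otherwise $D(\Pi)$ would be at most $2+1$, $4+1$ or $2+2+2$, according as the sets have sizes $(2,1)$, $(3,1)$ or $(2,2)$.

(i) Let $m=3$, and let $t$ be the number of relations with a single class. Then $w_{12}+w_{13}+w_{23}=D(\Pi)+t\ge5+t$. After relabelling, $w_{12}=w_{13}=2$ and $w_{23}>t$, so some $i$ satisfies $2\sim_i3$ and $1\not\sim_i3$. For $u\in S(\Pi)$ the vector $u^2$ lies on a fixed line. If $u^2=0$, then three of the forms vanish at $u^3$, so $u=0$. Hence $\dim S(\Pi)\le1$.

Let $m=4$. Since $D(\Pi)>6$, we may assume that $w_{12}=2$, so $u^2$ again lies on a fixed line. It suffices to show that the solutions with $u^2=0$ form a space of dimension at most one. They are solutions of the pattern $\Pi'$ on $\{1,3,4\}$, which has defect at least $5$. We have $w'_{13},w'_{14}\le2$, because $\{1,2,3\}$ and $\{1,2,4\}$ have defect at most $4$ in $\Pi$. If $w'_{34}\le2$, the case $m=3$ applies. Otherwise $u^3=u^4$, and by $(*)$ two fixed forms vanish at this vector, so it lies on a fixed line.

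(ii) Let $u\ne0$ be in the kernel. Two different points among the $u^a$ agree on at most one of $L_1,\dots,L_r$. By $(*)$, there are therefore at least three different points. If all $m$ points are different, then $D(\Pi)\le\binom m2$. Otherwise $m=4$ and, say, $u^1=u^2$, so $D(\Pi)=w_{12}+D(\Pi')\le2+3$. Both bounds contradict criticality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conj} for $e=4$}

\noindent We need $n^{r-1}\exp(-O(\sqrt{\log n}))$ edges, no four of which span at most $r+4$ vertices. We start from a level set of a symmetric polynomial, as Frankl and F\"uredi \cite{FF} did for union-free families. On each three-variable slice this level set is a group law, so the Ruzsa--Szemer\'edi construction can be applied slice by slice. A quadratic character removes one further configuration; compare the grid-free construction in \cite{GiS}.

Take a prime $p\equiv3\pmod4$ with $\frac n{2r}\le p\le\frac nr$, and let $\chi$ be the quadratic character of $\F_p$. For $x\in\F_p^r$ put
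$$Q(x)=\sum_{i<j}x_ix_j,\qquad s_i(x)=\sum_{j\ne i}x_j.$$
At least $p^r-rp^{r-1}$ words have all $s_i(x)\ne0$. Classify them by the value $Q(x)$, the signs $\chi(s_1(x)),\dots,\chi(s_r(x))$, and the relative order of $x_1,\dots,x_r$ as integers in $[0,p)$. A largest class $\cH_0$ is an $r$-partite $r$-graph with $\Omega(p^{r-1})$ edges. Changing $x_i$ alone changes $Q$ by a nonzero multiple of $s_i(x)$. Hence any two edges differ in at least two coordinates.

\medskip\noindent\textbf{Three edges.} A {\it slice} is obtained by choosing $i<j<l$ and fixing all other coordinates. Let $\sigma$ be the sum of the fixed coordinates, and put $X=x_i+\sigma/2$, $Y=x_j+\sigma/2$, $Z=x_l+\sigma/2$. The edges of $\cH_0$ in the slice satisfy
$$XY+YZ+ZX=-\rho^2,$$
where $\rho\in\F_{p^2}$ depends only on the slice and $\rho^2\in\F_p$. Since $X^2-\rho^2=(X+Y)(X+Z)=s_l(x)s_j(x)\ne0$, we have $X\ne\pm\rho$, and likewise for $Y$ and $Z$. If $\rho=0$, then $\frac1X+\frac1Y+\frac1Z=0$. If $\rho\ne0$, then
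$$\frac{X+\rho}{X-\rho}\cdot\frac{Y+\rho}{Y-\rho}\cdot\frac{Z+\rho}{Z-\rho}=1,$$
since the numerator and denominator differ by $2\rho(XY+YZ+ZX+\rho^2)$. The three factors lie in $\F_p^*$ if $\rho\in\F_p$, and otherwise in the norm-one subgroup of $\F_{p^2}^*$. So in every case there is an injective map $\varphi$ from $\F_p\setminus\{\pm\rho\}$ to a cyclic group $\Z_N$, with $N\in\{p-1,p,p+1\}$, such that all edges in the slice satisfy
$$\varphi(X)+\varphi(Y)+\varphi(Z)=0.$$

For each slice choose $\tau\in\Z_N$ uniformly and independently, and delete the edges of that slice with $\varphi(X)-\varphi(Y)\notin R_N+\tau$. Each edge lies in $\binom r3$ slices. By Lemma \ref{lem:beh}, some outcome $\cH$ has at least $p^{r-1}\exp(-O(\sqrt{\log p}))$ edges.

Suppose that three edges of $\cH$ span at most $r+3$ vertices. Their pairwise Hamming distances sum to at least $6$. A coordinate taking two values contributes $2$ to this sum, and one taking three values contributes $3$. Hence exactly three coordinates are nonconstant, each takes two values, and all distances equal $2$. The edges therefore lie in one slice, where their images under $\varphi$ have the form $(a',b,c)$, $(a,b',c)$, $(a,b,c')$. Each of these triples sums to zero, so $a'-a=b'-b=t\ne0$. Then $a-b+t$, $a-b-t$ and $a-b$ all lie in $R_N+\tau$, a contradiction.

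\medskip\noindent\textbf{Four edges.} Suppose that four edges of $\cH$ span at most $r+4$ vertices. Any three of them already span at least $r+4$. So the four span exactly $r+4$ vertices, and no vertex lies in just one of them. Thus exactly four coordinates are nonconstant, and each splits the edges into two pairs. There are three possible splittings. None occurs more than twice, since all distances are at least $2$, so one occurs exactly twice. After reordering, the edges restricted to these four coordinates are
\begin{align*}
\text{(I)}\quad&(a,b,c,d),\ (a,b,c',d'),\ (a',b',c,d),\ (a',b',c',d'),\quad\text{or}\\
\text{(II)}\quad&(a,b,c,d),\ (a,b,c',d'),\ (a',b',c,d'),\ (a',b',c',d),
\end{align*}
where $a\ne a'$, $b\ne b'$, $c\ne c'$ and $d\ne d'$.

In case (I), adding the four values of $Q$ with signs $+,-,-,+$ gives $(a+b-a'-b')(c+d-c'-d')=0$. By symmetry assume that $a+b=a'+b'$. Comparing the first and third edges gives $ab=a'b'$. Hence $(a',b')=(b,a)$ and $a\ne b$. This is impossible, because the coordinates of all edges have the same relative order.

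For case (II), note that if two edges $x,x'$ differ only in coordinates $i$ and $j$, then
$$0=Q(x)-Q(x')=(x_i-x_i')s_i(x)+(x_j-x_j')s_j(x').$$
So $\chi\big((x_i-x_i')/(x_j-x_j')\big)$ depends only on $i$ and $j$. Applying this to the first two edges and to the last two gives $\chi(\frac{c-c'}{d-d'})=\chi(\frac{c-c'}{d'-d})$, which contradicts $\chi(-1)=-1$. \qed

\subsection{Proof of Theorem \ref{thm:conj} for $e=5$}

\noindent As in \cite{AS}, the vertices of an edge are the values of linear forms. We use Behrend's sphere argument in a form that fixes an entire Gram matrix.

Fix $\ell_1,\dots,\ell_r\in\Z^k$, any $k$ of which are independent. If $k=3$, require also that the planes spanned by three disjoint pairs of these vectors never have a common line. Such vectors exist, since we only ask that finitely many nonzero polynomials do not vanish. Put $L_i(y)=\langle y,\ell_i\rangle$ for $y\in\R^k$.

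Among the $d\times k$ matrices $Y$ with entries in $[M]$, at least $M^{dk}/(dM^2)^{k^2}$ have the same Gram matrix $Y^TY$. Let $\cH$ consist of the words $(Y\ell_1,\dots,Y\ell_r)$ for these matrices. It has at most $(CM)^d$ vertices, for a constant $C$. Distinct matrices give edges with at most $k-1$ common vertices. With $d=\lfloor\sqrt{\log n}\rfloor$ and $M=\lfloor n^{1/d}/C\rfloor$ we get $|\cH|\ge n^k\exp(-O(\sqrt{\log n}))$.

Consider distinct edges, with matrices $Y^1,\dots,Y^m$ and pattern $\Pi$. Let $U\subseteq\R^d$ be spanned by the columns of all the differences $Y^a-Y^1$. The linear map $\xi\mapsto((Y^a-Y^1)^T\xi)_{a}$ sends $\R^d$ into $S(\Pi)$ and has kernel $U^\perp$. Hence
\begin{equation}\label{eq:U}
\dim U\le\dim S(\Pi).
\end{equation}
Let $Z^a:\R^k\to U$ be $Y^a$ followed by the orthogonal projection onto $U$. The projections of the $Y^a$ onto $U^\perp$ coincide. So the $Z^a$ are distinct, they have the same Gram matrix, and $a\sim_ib$ if and only if $Z^a\ell_i=Z^b\ell_i$. In particular $Z^a=g_aZ$, where $Z=Z^1$ and the $g_a$ are distinct orthogonal maps of $U$. A line has only two orthogonal maps, so $\dim U\ge2$ whenever $m\ge3$.

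Now suppose, for a contradiction, that $m=5$ and $D(\Pi)\ge4k-1$.

\medskip\noindent\textbf{The space $U$ is a plane.} By \eqref{eq:U}, it suffices to show that $\dim S(\Pi)\le2$.

Suppose first that $r=k+1$. There is a relation $\sum_ic_iL_i=0$ with all $c_i\ne0$. An element $u\in S(\Pi)$ assigns the weight $c_iL_i(u^a)$ to the $i$th vertex of the $a$th edge. These weights are well defined and determine $u$. They vanish on the first edge and sum to zero on every edge. At most five vertices lie outside the first edge, and on these vertices the five edges have distinct incidence vectors. A two-dimensional space contains at most four $0/1$ vectors, so the incidence vectors have rank at least $3$. Hence $\dim S(\Pi)\le5-3=2$.

Suppose next that $k=3$. Any three edges have defect at most $4$, since otherwise Lemma \ref{lem:dim}(i) and \eqref{eq:U} would give $\dim U\le1$ for those three edges. Every set $\cF$ of edges satisfies
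$$\sum_{A\in\cF}D(\cF\setminus\{A\})\ge(|\cF|-2)D(\cF),$$
because a vertex of degree $b\ge2$ contributes $|\cF|(b-1)-b$ to the left side and $b-1$ to $D(\cF)$. It follows that any four edges have defect at most $8$, and that some four of our five edges have defect at least $\lceil33/5\rceil=7$. Let these be the first four. Their pattern is critical, and the fifth edge has at least $11-8=3$ vertices in their union. So $u^1,\dots,u^4$ determine $u^5$, and Lemma \ref{lem:dim}(i) gives $\dim S(\Pi)\le2$.

\medskip\noindent\textbf{Counting coincidences in the plane.} Since the $Z^a$ are distinct, $Z\ne0$. If $Z$ has rank one, then $Z^ay=\psi(y)\zeta_a$ for a nonzero linear form $\psi$ and distinct vectors $\zeta_a$. Two edges can then agree in coordinate $i$ only if $\psi(\ell_i)=0$. This gives $D(\Pi)\le4(k-1)$, a contradiction.

So $Z$ has rank two, and at most $k-2$ of the vectors $z_i=Z\ell_i$ vanish. Each coordinate with $z_i=0$ contributes $4$ to $D(\Pi)$. If $z_i\ne0$ and $a\ne b$, then $a\sim_ib$ exactly when $g_a^{-1}g_b$ is the reflection fixing $z_i$. The classes of $\sim_i$ then have size at most two, so coordinate $i$ contributes at most $2$. For $r=k+1$ we obtain $D(\Pi)\le4(k-2)+3\cdot2=4k-2$, a contradiction.

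Finally, let $k=3$. The map $g_a^{-1}g_b$ is a reflection only if $\det g_a\ne\det g_b$, which holds for at most six pairs $\{a,b\}$. Call its fixed line the {\it mirror} of the pair. Pairs with the same mirror are disjoint, so each mirror belongs to at most two pairs. We have
$$D(\Pi)=4\,|\{i:z_i=0\}|+\sum_{\{a,b\}}|\{i:z_i\text{ is nonzero and lies on the mirror of }\{a,b\}\}|.$$
The preimage of a mirror under $Z$ is a plane through the line $\ker Z$, and it contains at most two of the $\ell_i$. If some $z_i=0$, then each term of the sum is at most $1$, so $D(\Pi)\le4+6$. Otherwise different mirrors correspond to disjoint sets of indices. By the choice of the $\ell_i$, at most two mirrors then contain two of the $z_i$. So at most four terms equal $2$, and $D(\Pi)\le6+4$. Both cases contradict $D(\Pi)\ge11$. \qed

\subsection{Proof of Theorem \ref{thm:half}}

\noindent The combination of a parabola with a Behrend set goes back to Ruzsa \cite{Ruz}. The obstacle found in \cite{HTT} is that the resulting equations over $\F_p$ need not have small integer coefficients. We avoid it by restricting a vector parameter instead of the parameter of the parabola. Any three non-collinear points can be mapped linearly onto an arithmetic progression, whatever their coordinates are.

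\medskip\noindent\textbf{The construction for $k=2$.} We need an $r$-graph in which any $m\le4$ edges have defect at most $2(m-1)$. Take a prime $p=\Theta(\sqrt n)$ with $rp^2\le n$, and put $L_i(y)=y_1+iy_2+i^2y_3$ for $y\in\F_p^3$ and $i\in[r]$. Choose a linear form $L_0$ such that
\begin{itemize}
\item[(a)] any three of $L_0,\dots,L_r$ are independent;
\item[(b)] for every critical pattern $\Pi$ and all $a,b$: if $L_0(u^a)=L_0(u^b)$ for all $u\in S(\Pi)$, then $u^a=u^b$ for all $u\in S(\Pi)$.
\end{itemize}
These conditions exclude a bounded number of proper subspaces of the dual space, so $L_0$ exists for large $p$. Let $\cH_0$ consist of the words
$$\big((L_1(y),L_1(z)),\dots,(L_r(y),L_r(z))\big),\qquad y,z\in\F_p^3,\quad L_0(z)=L_0(y)^2.$$
There are $p^5$ edges, and any two have at most two common vertices. Hence a minimal set of $m\le4$ edges with defect greater than $2(m-1)$ has a critical pattern. It suffices to destroy all sets of edges with critical patterns.

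Let $(y^a,z^a)$, $a\in[m]$, be distinct edges with a critical pattern $\Pi$. Put
$$u^a=y^a-y^1,\qquad\tilde u^a=z^a-z^1-2L_0(y^1)u^a,\qquad\lambda_a=L_0(u^a).$$
Then $u,\tilde u\in S(\Pi)$, the pairs $(u^a,\tilde u^a)$ are distinct, and $L_0(\tilde u^a)=\lambda_a^2$.

\medskip\noindent{\it Claim 1. Two of the vectors $u^a$ are linearly independent.}

If all $\lambda_a$ vanish, then $u=\tilde u=0$ by Lemma \ref{lem:dim}(ii), which is impossible. So if the claim fails, then $u^a=\lambda_ag$ for a vector $g$ with $L_0(g)=1$. The tuple $(\lambda_a^2g)_a$ also belongs to $S(\Pi)$, and by Lemma \ref{lem:dim}(ii) it equals $\tilde u$. The $\lambda_a$ are therefore distinct, and two edges can agree in coordinate $i$ only if $L_i(g)=0$. This gives $D(\Pi)\le2(m-1)$, a contradiction.

\medskip\noindent{\it Claim 2. The tuple $u$ lies in one of at most two one-dimensional subspaces determined by $\Pi$.}

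By Lemma \ref{lem:dim}(i) we may assume that $m=4$ and $\dim S(\Pi)=2$. By Lemma \ref{lem:dim}(ii), $L_0$ maps $S(\Pi)$ isomorphically onto a plane
$$T=\{(0,t_2,t_3,t_4):c_2t_2+c_3t_3+c_4t_4=0\}.$$
Both $(\lambda_a)$ and $(\lambda_a^2)$ lie in $T$, so $(\lambda_a)$ is a zero of the form $c_2t_2^2+c_3t_3^2+c_4t_4^2$ on $T$. This proves the claim unless the form vanishes on all of $T$. A nondegenerate ternary quadratic form cannot vanish on a plane, so in that case we may assume that $c_4=0$. Evaluating at $(0,c_3,-c_2,0)\in T$ gives $c_2c_3(c_2+c_3)=0$. Thus two of the four coordinates, say the $a$th and the $b$th, agree throughout $T$. By (b) we get $u^a=u^b$ and $\tilde u^a=\tilde u^b$, a contradiction.

\medskip
The number of patterns is bounded. So the two claims give a bounded list of pairs $(g,h)$ of independent vectors with the following property: every set of edges with a critical pattern contains three edges whose first parameters are $y$, $y+tg$, $y+th$, for some listed pair and some $t\ne0$. For each listed pair choose a linear form $\pi$ with $\pi(g)=1$ and $\pi(h)=-1$, and an independent uniform $\tau\in\F_p$. Delete all edges $(y,z)$ with $\pi(y)\notin R_p+\tau$. Since $R_p+\tau$ cannot contain $\pi(y)$, $\pi(y)+t$ and $\pi(y)-t$, no set with a critical pattern survives. The expected number of remaining edges is $p^5(|R_p|/p)^{O(1)}\ge n^{5/2}\exp(-O(\sqrt{\log n}))$.

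\medskip\noindent\textbf{The construction for $k=1$.} Take the above hypergraph of uniformity $r+1$, and pass to the link of a vertex of maximum degree. This divides the number of edges by at most $n$, and lowers the defect of any $m$ edges through that vertex by $m-1$.

\medskip\noindent\textbf{The upper bound.} A $\G_r(4r-3k-1,4)$-free $r$-graph has an $r$-partite subgraph with a constant proportion of its edges. Any $k+1$ vertices lie in at most three edges, so projecting onto the first $k+1$ parts loses a factor of at most three. Now fix the first $k-1$ coordinates. The remaining bipartite graph has no $4$-cycle, as this would give four edges of defect at least $3(k-1)+4=3k+1$. It therefore has $O(n^{3/2})$ edges \cite{KST}. Summing over the fixed coordinates gives $O(n^{k+1/2})$. \qed

\subsection{Proof of Theorem \ref{thm:log}}

\noindent As in \cite{ST}, we look for an independent set in an auxiliary hypergraph of forbidden configurations. Here we take the minimal configurations, whose sizes may differ.

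Let $\alpha=\frac{er-v}{e-1}$, and for a nonempty set $\cF$ of edges put
$$\delta(\cF)=\alpha(|\cF|-1)-D(\cF)=|V(\cF)|-(r-\alpha)|\cF|-\alpha.$$
We need $\delta(\cF)>0$ whenever $2\le|\cF|\le e$. The values of $\delta$ are multiples of $\frac1{e-1}$. It vanishes on single edges, and it does not vanish on pairs because $\alpha\notin\Z$. If $\cF\cap\cF'\ne\emptyset$, then
\begin{equation}\label{eq:sub}
\delta(\cF\cup\cF')\le\delta(\cF)+\delta(\cF')-\delta(\cF\cap\cF').
\end{equation}

Put $\epsilon=1/(3e^2)$ and $N=n^{\alpha+\epsilon}$. Choose each $r$-subset of $[n]$ independently with probability $n^{\alpha-r+\epsilon}$. With high probability there are $\Theta(N)$ edges. For fixed $i$, the expected number of sets of $i$ edges with $\delta=\delta_0$ is $O(Nn^{\delta_0+(i-1)\epsilon})$. This is $o(N)$ if $i\le3e$ and $\delta_0<0$. By Markov's inequality, after deleting $o(N)$ edges we obtain an $r$-graph with $\Theta(N)$ edges in which
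\begin{itemize}
\item[(i)] every nonempty set of at most $3e$ edges has $\delta\ge0$;
\item[(ii)] for $2\le i\le e$, there are $O(Nn^{(i-1)\epsilon})$ sets of $i$ edges with $\delta=0$.
\end{itemize}
Call $\cF$ a {\it conflict} if it is inclusion-minimal subject to $2\le|\cF|\le e$ and $\delta(\cF)=0$. After deleting at most half of the edges, we may assume that each edge lies in $O(n^{(i-1)\epsilon})$ conflicts of size $i$, for every $i$.

If two different conflicts had at least two common edges, their intersection would have $\delta>0$ by minimality. By \eqref{eq:sub}, their union would violate (i). Next suppose that conflicts $\cF_1,\cF_2,\cF_3$ form a Berge cycle of length three. Then $\delta(\cF_1\cup\cF_2)\le0$, while $(\cF_1\cup\cF_2)\cap\cF_3$ is a pair and so has $\delta>0$. Again \eqref{eq:sub} contradicts (i).

So Lemma \ref{lem:LP} applies to the hypergraph of conflicts, and its chromatic number is $O(n^\epsilon(\log n)^{-1/(e-1)})$. A largest colour class has $\Omega(n^\alpha(\log n)^{1/(e-1)})$ edges and contains no conflict. By (i), it has the required property. \qed

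\section{Applications to two extremal problems}\label{sec:ext}

\subsection{Hypergraphs without short Berge cycles}

\noindent Let $\ex_r(n,\mathscr B_t)$ be the largest size of an $r$-graph on $n$ vertices with no Berge cycle of length at most $t$. Any $t$ edges of defect at least $t$ contain such a cycle, so $\ex_r(n,\mathscr B_t)\le f_r(n,tr-t,t)$. The lower bound in \cite{ST} is $\Omega(n^{\frac t{t-1}}(\log n)^{\frac1{t-1}})$.

\begin{proposition}\label{prop:girth}
Let $r\ge3$. Then $\ex_r(n,\mathscr B_4)=n^{3/2-o(1)}$. For every odd $t\ge3$,
$$\ex_r(n,\mathscr B_t)=\Omega(n^{\frac t{t-1}+\epsilon}),\qquad\text{where }\epsilon=\frac1{2t^3}\binom r2^{-t}.$$
\end{proposition}

The second statement is an application of the method of Conlon, Lee and Sidorenko \cite{CLS}. They showed that loose odd cycles are not Sidorenko, and that this allows one to beat the deletion bound. For $t=3,5,7$ better exponents are known \cite{EFR,HTT,Par}.

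\begin{proof}
A Berge cycle of length $m$ has defect at least $m$, so the first statement follows from Theorem \ref{thm:half} with $k=1$.

For odd $t$, put $\lambda=1/\binom r2$, $s=\lceil(\log_2n)/(2t^2)\rceil$ and $d=n^{\frac1{t-1}+\epsilon}$. Give each vertex $x$ an independent uniform label $\xi_x\in\{\pm1\}^s$. For an $r$-set $A$ let
$$W(A)=\prod_{j=1}^s\Big(1-\lambda\sum_{\{x,y\}\subseteq A}\xi_x(j)\xi_y(j)\Big)\in[0,2^s].$$
Note that $2^sd\le n$ for large $n$. Given the labels, choose each $A$ independently with probability $dn^{1-r}W(A)$. Since $W(A)$ has mean $1$, the expected number of edges is $\Theta(nd)$.

A Berge cycle of length $m$ spans at most $m(r-1)$ vertices. Consider the cycles of length less than $t$, together with those of length $t$ on fewer than $t(r-1)$ vertices. Their expected number is $O((2^sd)^{t-1})$. This is $o(nd)$, because $\frac{t-1}{2t^2}+(t-2)\epsilon<\frac1{t-1}$.

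In any other cycle of length $t$, the $t$ linking vertices have degree two and all other vertices have degree one. Fix $j$, and expand the product of the $j$th factors of $W$ over the $t$ edges. Only two terms have nonzero mean: the constant term, and the term that selects the two linking vertices from every edge. So the product has mean $1+(-\lambda)^t=1-\lambda^t$. The expected number of these cycles is therefore
$$O(d^t(1-\lambda^t)^s)=O(d^tn^{-t\epsilon})=o(nd).$$
Deleting an edge from each cycle of length at most $t$ completes the proof.
\end{proof}

\subsection{Six edges on $6r-7$ vertices}

\noindent Theorem \ref{thm:half} determines one more exponent, for which \eqref{eq:ST} gives $7/5$.

\begin{proposition}
For every $r\ge3$ we have $f_r(n,6r-7,6)=n^{3/2-o(1)}$.
\end{proposition}

\begin{proof}
Take an $r$-graph with no Berge cycle of length at most four, and suppose that six of its edges span at most $6r-7$ vertices. Their incidence graph has more edges than nodes, so it contains two different cycles. Every cycle visits at least five of the six edge-nodes. The two cycles therefore share at least two nodes, and their union contains a theta graph. Each node of a theta graph lies on two of its three cycles, except for the two branch nodes, which lie on all three. Hence $3\cdot5\le2\cdot6+2$, a contradiction. The lower bound now follows from Proposition \ref{prop:girth}.

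For the upper bound, pass to an $r$-partite subgraph. Each pair of vertices lies in at most five edges. The projection onto two parts is $K_{2,3}$-free, so it has $O(n^{3/2})$ edges \cite{KST}.
\end{proof}

\section{Applications to coding theory}\label{sec:codes}

\subsection{Parent-identifying set systems}

\noindent An $r$-graph is a {\it $2$-parent-identifying set system} if, whenever an $r$-set can be covered by at most two edges, some edge belongs to all such covers. It is proved in \cite[Section 4.1]{ST} that every $\G_r(3r,4)$-free $r$-graph has this property. For $r=7$ the resulting bound there is $\Omega(n^{7/3}(\log n)^{1/3})$. Theorem \ref{thm:half} with $k=2$ improves the exponent.

\begin{proposition}
There is a $2$-parent-identifying set system on $n$ points with $n^{5/2-o(1)}$ blocks of size $7$.
\end{proposition}

\subsection{Optimal locally recoverable codes}

\noindent A linear code has {\it locality} $r$ if each coordinate of a codeword is determined by $r$ other coordinates. If such a code has length $N$, dimension $K$ and minimum distance $d$, then $d\le N-K-\lceil K/r\rceil+2$ \cite{GHSY}. It is {\it optimal} if equality holds. Xing and Yuan \cite{XY} built optimal codes from hypergraphs without short Berge cycles. As noted in \cite{HTT}, their work uses the unproved bound for girth five, which Proposition \ref{prop:girth} now supplies.

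\begin{proposition}
Fix $d\ge7$ and $r\ge d-1$, and put $t=\lfloor\frac{d-1}2\rfloor$. As $q\to\infty$, there are optimal codes over $\F_q$ with locality $r$, minimum distance $d$, and length
\begin{itemize}
\item[(i)] $q^{3/2-o(1)}$, if $d\in\{9,10\}$;
\item[(ii)] $\Omega(q^{\frac t{t-1}+\epsilon})$ for some $\epsilon=\epsilon(r,t)>0$, if $t$ is odd.
\end{itemize}
\end{proposition}

\begin{proof}
We recall the construction of \cite{XY}. Let $A_1,\dots,A_m$ be the edges of the $(r+1)$-graph on the vertex set $\F_q$ given by Proposition \ref{prop:girth}. Consider the vectors $(c_{j,a})_{j\in[m],\,a\in A_j}$ that satisfy
$$\sum_{a\in A_j}c_{j,a}=0\quad(j\in[m]),\qquad\sum_{j,a}c_{j,a}a^i=0\quad(1\le i\le d-2).$$
They form a code of length $m(r+1)$, locality $r$ and dimension at least $mr-d+2$. Suppose that a nonzero codeword has weight at most $d-1$. By the Vandermonde determinant, $\sum_jc_{j,a}=0$ for each $a$. Its support is then a subgraph of the incidence graph with no node of degree one. This gives a Berge cycle of length at most $t$, a contradiction. So the minimum distance is at least $d$. A subcode of dimension $K=mr-d+2$ has $\lceil K/r\rceil=m$, and is therefore optimal with minimum distance $d$.
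\end{proof}

\end{document}
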